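# Fuzzy preference logic without cut modalities: completeness and a finite-axiomatizability dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vidal, Esteva and Godo axiomatized weak and strict fuzzy preference over a finite MTL-chain by enlarging the language with cut modalities or with the projection Δ. They asked whether the original language admits a finite axiomatization. We answer this for every finite chain. A finite axiomatization by ordinary schemata exists exactly when the chain has no idempotents other than 0 and 1. For weak preference alone, it exists exactly when $e\odot a=e\wedge a$ for every idempotent $e$ and every $a$. If one rule with a fresh-variable condition is allowed, every finite chain has a finite, strongly complete calculus in the original language. Over $[0,1]$ with a continuous t-norm, consequence from finitely many premises is recursively enumerable only for the minimum t-norm.

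## 1. Setting and results

### 1.1 The logic

An *MTL-chain* $B=(B,\wedge,\vee,\odot,\to,0,1)$ is a linearly ordered, bounded, commutative, integral residuated lattice. Except in Theorem C and Section 5, $B$ is finite with $n\ge2$ elements. We write $a^-$ for the predecessor of $a>0$, and put $k=1^-$. Powers refer to $\odot$, so $a^n$ is always idempotent. The projection $\Delta$ is given by $\Delta1=1$ and $\Delta a=0$ for $a<1$.

A *preference frame* is a nonempty set $W$ with a map $P:W^2\to B$ such that
$$P(u,u)=1,\qquad P(u,v)\wedge P(v,w)\le P(u,w).$$
Equivalently, each *cut* $\{(u,v):P(u,v)\ge a\}$ is a preorder. The strict part of $P$ is
$$P^<(u,v)=\begin{cases}P(u,v)&\text{if }P(u,v)>P(v,u),\\0&\text{otherwise.}\end{cases}$$

Formulas are built from countably many variables, constants $\bar a$ for $a\in B$, the four connectives, and three pairs of modalities
$$(D,D')=(\Diamond,\Box),\quad(\Diamond^<,\Box^<),\quad(\mathsf E,\mathsf A).$$
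Negation and $\leftrightarrow$ are defined as usual. A *model* assigns a function $W\to B$ to each variable. Connectives act pointwise. With $Q$ equal to $P$, $P^<$ and the constant $1$, respectively,
$$D\varphi(u)=\bigvee_v Q(u,v)\odot\varphi(v),\qquad D'\varphi(u)=\bigwedge_v\bigl(Q(u,v)\to\varphi(v)\bigr).$$
*True* means having value 1. We write $\Gamma\Vdash\varphi$ if $\varphi$ is true at every world of every model at which all of $\Gamma$ is true. The *weak fragment* omits $\Diamond^<$ and $\Box^<$.

For an arbitrary $B$-valued relation $Q$, [VEG, Proposition 3.3] gives the equalities of values
$$D'\varphi=\bigwedge_{a\in B}\bigl(D(\varphi\to\bar a)\to\bar a\bigr),\qquad D\varphi=\bigwedge_{a\in B}\bigl(D'(\varphi\to\bar a)\to\bar a\bigr).\tag{1}$$
Our proofs for finite $B$ apply unchanged if only the boxes, or only the diamonds, are primitive.

### 1.2 Previous results

Van Benthem, Girard and Roy [BGR] axiomatized the two-valued logic. Bou, Esteva, Godo and Rodríguez [BEGR] axiomatized the minimal modal logic over a finite residuated lattice with constants.

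The best previous result I know for the logic above is due to Vidal, Esteva and Godo [VEG]. Their Theorems 4.4 and 5.7 state completeness, for the weak and the full logic respectively, in a language enlarged by modalities for the cuts of $P$ and their strict parts. Their Section 6 replaces these modalities by $\Delta$. It leaves open whether the logic of $\Box,\Box^<,\mathsf A$ itself has a finite axiomatization. Their Theorem 5.7 also needs a correction, which we give in Section 6.

Over $[0,1]$, with crisp accessibility, Vidal proved that local consequence over transitive Łukasiewicz and product models is undecidable [V1]. She also proved that the global modal Łukasiewicz and product logics are not recursively axiomatizable [V2].

### 1.3 New results

A calculus is *strongly complete* if $\Gamma\Vdash\varphi$ implies $\Gamma\vdash\varphi$ for every set $\Gamma$.

**Theorem A.** *For every finite MTL-chain $B$, the finite calculus $\mathsf{Pr}_B+\mathrm{Sep}$ of Section 2 is sound and strongly complete. Its language has neither cut modalities nor $\Delta$. If $\Delta$ is added to the language, the rule $\mathrm{Sep}$ can be replaced by one axiom schema.*

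The rule Sep has a fresh-variable condition. The next theorem determines when a finite calculus can do without such a rule.

An *ordinary calculus* consists of valid axiom schemata and finitary rule schemata, without side conditions, where each rule preserves truth at all worlds in each model. Modus ponens, necessitation, monotonicity and all rules of the propositional logic of $B$ are rules of this kind. A logic is *finitely axiomatizable* if some finite ordinary calculus proves all its valid formulas.

Call $B$ *simple* if its only idempotents are 0 and 1. Call $B$ *split* if $e\odot a=e\wedge a$ for every idempotent $e$ and every $a$.

**Theorem B.** *Let $B$ be a finite MTL-chain.*

1. *The full logic is finitely axiomatizable if and only if $B$ is simple.*
2. *The weak fragment is finitely axiomatizable if and only if $B$ is split.*

*In the positive cases there is an explicit, strongly complete finite ordinary calculus. In the negative cases, no ordinary calculus whose schemata use a bounded number of variables proves all valid formulas.*

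All three possible combinations occur:

| Finite chain | Weak fragment finitely axiomatizable | Full logic finitely axiomatizable |
|---|---|---|
| Łukasiewicz | yes | yes |
| Gödel, $n\ge3$ | yes | no |
| Nilpotent minimum, $n\ge4$ | no | no |

The conclusion of [VEG] also asks about logics over $[0,1]$. There we use only the constants $\bar0$ and $\bar1$.

**Theorem C.** *Let $B=[0,1]$ with a continuous t-norm $\odot$. The set of pairs $(\Gamma,\varphi)$ with $\Gamma$ finite and $\Gamma\Vdash\varphi$ is recursively enumerable if and only if $\odot=\min$.*

We do not decide whether the logic of $\min$ on $[0,1]$ is finitely axiomatizable.

## 2. The calculi

We use the following abbreviations, with $\Rightarrow$ binding most weakly:
$$\begin{aligned}
{\sim}\varphi&:=\varphi\to\bar k,&\varphi\Rightarrow\psi&:={\sim}\varphi\vee\psi,\\
\langle a\rangle\varphi&:=\bar a\to\Diamond\varphi,&\langle a\rangle^<\varphi&:=\bar a\to\Diamond^<\varphi,\\
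\mathrm{Cr}(\varphi_1,\dots,\varphi_r)&:=\textstyle\bigwedge_i\mathsf A(\varphi_i\vee\neg\varphi_i),\qquad&\delta(\varphi,\psi)&:=(\varphi\wedge\psi)\vee(\neg\varphi\wedge{\sim}\psi).
\end{aligned}$$

The connectives ${\sim},\Rightarrow,\wedge,\vee$ behave classically with respect to being true, although their values need not be 0 or 1. The formula $\mathrm{Cr}(\varphi)$ is true iff $\varphi$ is *crisp*, that is, $\{0,1\}$-valued everywhere. The formula $\delta(\varphi,\psi)$ is true at $u$ iff $\varphi(u)=\Delta\psi(u)$.

For crisp $\varphi$ and $a>0$, the formula $\langle a\rangle\varphi$ is true at $u$ iff $\varphi$ is true at some $v$ with $P(u,v)\ge a$. The same holds for $\langle a\rangle^<$ and $P^<$.

**Propositional part.** Take the axioms of MTL [EG], with falsum $\bar0$. Add $(\bar a*\bar b)\leftrightarrow\overline{a*b}$ for each connective $*$, and the schema $\bigvee_{a}(p\leftrightarrow\bar a)$. The *propositional rules* are modus ponens and "from $\bar k\vee p$ infer $p$".

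This system is strongly complete for evaluations in $B$ (compare [BEGR]). Indeed, suppose $\varphi$ is not derivable from $\Gamma$. Then neither is $\bar k\vee\varphi$. Since MTL is strongly complete for chains [EG], some evaluation $h$ in an MTL-chain makes every consequence of $\Gamma$ true, but not $\bar k\vee\varphi$. The homomorphism $a\mapsto h(\bar a)$ is injective because $h(\bar k)\ne1$. By the last schema, its image contains all values of $h$. So $h$ is a counter-evaluation in $B$.

**The base calculus $\mathsf K_B$.** Add the rule "from $p$ infer $\mathsf Ap$" and, for each pair $(D,D')$ and each $a\in B$, the following schemata.

- (K1) $D(p\vee q)\leftrightarrow(Dp\vee Dq)$
- (K2) $D(\bar a\odot p)\leftrightarrow(\bar a\odot Dp)$
- (K3) $D'p\leftrightarrow\bigwedge_b(D(p\to\bar b)\to\bar b)$
- (K4) $\mathsf A(p\to q)\to(Dp\to Dq)$
- (U1) $p\to\mathsf Ep$
- (U2) $(\bar a\to\mathsf Ep)\to\mathsf E(\bar a\to p)$
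- (U3) $\mathsf E(\mathsf Ep\leftrightarrow\bar a)\to(\mathsf Ep\leftrightarrow\bar a)$
- (T) $p\to\Diamond p$
- (I) $\Diamond^<p\to\Diamond p$

**The calculus $\mathsf{Pr}_B$.** Add to $\mathsf K_B$, for each $a>0$:

- (P1) $\mathrm{Cr}(p,q)\wedge\langle a\rangle q\wedge\mathsf A(q\Rightarrow\langle a\rangle p)\ \Rightarrow\ \langle a\rangle p$
- (P2) $\mathrm{Cr}(p,q)\wedge p\wedge\langle a\rangle q\wedge\mathsf A(q\Rightarrow{\sim}\langle a\rangle p)\ \Rightarrow\ \langle a\rangle^<q$
- (P3) $\mathrm{Cr}(p,q,r)\wedge\langle a\rangle p\wedge\mathsf A\bigl(p\Rightarrow(\Diamond^<q\leftrightarrow\bar a)\bigr)\wedge\mathsf A(q\Rightarrow\langle a\rangle r)\ \Rightarrow\ \langle a\rangle^<r$

**The separation rule.** This rule is in the style of Gabbay's irreflexivity rule [G].

- (Sep) From $\mathsf A\delta(q,\psi)\Rightarrow\varphi$ infer $\varphi$, provided the variable $q$ occurs in neither $\psi$ nor $\varphi$.

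**The calculus $\mathsf{Wk}_B$, for split $B$.** Restrict $\mathsf K_B$ to the weak fragment and add, for each $a>0$:

- (W) $\langle a\rangle\bigl((\langle a\rangle(p^n))^n\bigr)\Rightarrow\langle a\rangle p$

In each calculus, the *theorems* are generated using all its rules. We write $\Gamma\vdash\varphi$ if $\varphi$ follows from $\Gamma$ and the theorems by the propositional rules.

**Soundness.** The base axioms follow directly from (1), residuation, and the fact that suprema in $B$ are attained. Axiom (P1) expresses transitivity of the $a$-cut. If the antecedent of (P2) is true at $u$, there is a $q$-world $v$ with $P(u,v)\ge a>P(v,u)$, which gives the consequent.

If the antecedent of (P3) is true at $u$, there are $v,w$ and an $r$-world $z$ with
$$P(u,v)\ge a,\qquad P^<(v,w)=a,\qquad P(w,z)\ge a.$$
Then $P(u,z)\ge a$ and $P(w,v)<a$. If $P(z,u)\ge a$, transitivity along $w,z,u,v$ would give $P(w,v)\ge a$. Hence $P^<(u,z)\ge a$.

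For (Sep), take a countermodel to $\varphi$ and reinterpret $q$ as $\Delta\psi$. This refutes the premise.

Finally, let $B$ be split and let the antecedent of (W) be true at $u$. There is $v$ with $P(u,v)\ge a$ such that the idempotent $e=(a\to\Diamond(p^n)(v))^n$ is at least $a$. Thus $a=e\odot a\le\Diamond(p^n)(v)$. So some $w$ has $P(v,w)\ge a$ and $p(w)^n\ge a$. Therefore $\Diamond p(u)\ge a\odot p(w)^n=a$.

## 3. Completeness

Fix one of these calculi. For $\mathsf{Wk}_B$, ignore everything concerning strict modalities.

### 3.1 The canonical structure

Let $X$ be the set of maps from formulas to $B$ that respect the constants and propositional connectives and send every theorem to 1. It is a closed subset of a power of the finite discrete space $B$, hence compact. By propositional completeness, $\Gamma\vdash\varphi$ iff every $x\in X$ making $\Gamma$ true makes $\varphi$ true.

Adapting the canonical relation of [BEGR], define for each diamond $D$
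$$R_D(x,y)=\min\{x(D\psi):y(\psi)=1\}.$$
Write $R=R_\Diamond$ and $S=R_{\Diamond^<}$. By (T) and (I), $R(x,x)=1$ and $S\le R$.

**Lemma 1.** *Let $x\in X$ and let $Z\subseteq X$ be nonempty and closed. Suppose $x(D\varphi)\le x(D\psi)$ whenever $\varphi\le\psi$ pointwise on $Z$. Then, for every $\varphi$,*
$$x(D\varphi)=\max_{y\in Z}R_D(x,y)\odot y(\varphi).$$

*Proof.* Let $y\in Z$ and $c=y(\varphi)$. The formula $\psi=\bar c\to\varphi$ is true at $y$, and $\bar c\odot\psi\le\varphi$ everywhere. By (K2),
$$c\odot R_D(x,y)\le c\odot x(D\psi)=x(D(\bar c\odot\psi))\le x(D\varphi).$$

Conversely, for each $y\in Z$ choose $\psi_y$ true at $y$ with $x(D\psi_y)=R_D(x,y)$. The open sets $\{z:z(\psi_y)=1,\ z(\varphi)=y(\varphi)\}$ cover $Z$. Take a finite subcover, indexed by $y_1,\dots,y_r$. Then $\varphi\le\bigvee_i\overline{y_i(\varphi)}\odot\psi_{y_i}$ on $Z$. The hypothesis, (K1) and (K2) give the other inequality. ∎

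For $x_0\in X$, put $Y=Y(x_0)=\{y\in X:R_{\mathsf E}(x_0,y)=1\}$. This set contains $x_0$ by (U1). It is closed, being the intersection of the sets $\{y:y(\psi)\ne1\}$ over all $\psi$ with $x_0(\mathsf E\psi)\ne1$.

**Lemma 2.** *For every $x\in Y$ and every $\varphi$,*
$$x(\mathsf E\varphi)=\max_{y\in Y}y(\varphi),\quad x(\Diamond\varphi)=\max_{y\in Y}R(x,y)\odot y(\varphi),\quad x(\Diamond^<\varphi)=\max_{y\in Y}S(x,y)\odot y(\varphi).$$
*The boxes are given by the corresponding minima of implications.*

*Proof.* Necessitation and (K4) show that Lemma 1 applies with $Z=X$. Let $c=x_0(\mathsf E\varphi)$. Lemma 1 gives $y(\varphi)\le c$ for all $y\in Y$. By (U2), $x_0(\mathsf E(\bar c\to\varphi))=1$, so Lemma 1 also gives $y\in Y$ with $y(\varphi)\ge c$. This proves the first equality for $x=x_0$ and all $\varphi$.

Now let $x\in Y$ and $d=x(\mathsf E\varphi)$. The formula $\mathsf E\varphi\leftrightarrow\bar d$ is true at $x$, so $\mathsf E(\mathsf E\varphi\leftrightarrow\bar d)$ is true at $x_0$. By (U3), $d=x_0(\mathsf E\varphi)$. This proves the first equality in general.

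By (K3) and (1), $x(\mathsf A\varphi)=\min_{y\in Y}y(\varphi)$. Hence (K4) shows that Lemma 1 applies with $Z=Y$, which gives the other two equalities. The remaining box clauses follow from (K3) and (1). ∎

**The weak fragment.** Let $B$ be split and work in $\mathsf{Wk}_B$. Suppose $R(x,y),R(y,z)\ge a>0$, and let $\varphi$ be true at $z$. Then $\langle a\rangle(\varphi^n)$ is true at $y$, so the antecedent of (W) for $\varphi$ is true at $x$. Thus $x(\Diamond\varphi)\ge a$. Since $\varphi$ was arbitrary, $R(x,z)\ge a$.

So $(Y,R)$ is a preference frame. Give each variable $p$ the value $y(p)$ at $y$. By Lemma 2, each formula $\varphi$ has value $y(\varphi)$ at $y$. If $\Gamma\nvdash\varphi$, choosing $x_0$ to witness this gives a countermodel. This proves the positive half of Theorem B(2).

### 3.2 Separated structures

Now work in a calculus containing $\mathsf{Pr}_B$. Call $Y$ *separated* if for each $\psi$ there is a formula $\psi^*$ with $y(\psi^*)=\Delta y(\psi)$ for all $y\in Y$.

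**Lemma 3.** *If $Y$ is separated, then for all $x,y,z,t\in Y$ and $a>0$:*

- (F1) *if $R(x,y)\ge a$ and $R(y,z)\ge a$, then $R(x,z)\ge a$;*
- (F2) *if $R(x,y)\ge a>R(y,x)$, then $S(x,y)\ge a$;*
- (F3) *if $R(x,y)\ge a$, $S(y,z)=a$ and $R(z,t)\ge a$, then $S(x,t)\ge a$.*

*Proof.* In this proof, "crisp" and "implies" refer to values and truth on $Y$. Suppose $\chi$ attains the minimum defining $R_D(x,y)$, and $\theta$ is true at $y$. The formula $(\chi\wedge\theta)^*$ is true at $y$ and lies below $\chi$ on $Y$. By Lemma 2, it also attains the minimum. So the minimum is attained by a crisp formula that implies any prescribed formula true at $y$.

(F1) Choose a crisp $\varphi$, true at $z$, with $x(\Diamond\varphi)=R(x,z)$. Then $\psi=(\langle a\rangle\varphi)^*$ is true at $y$. Apply (P1) at $x$ with $p=\varphi$ and $q=\psi$.

(F2) Choose a crisp $\varphi$, true at $x$, with $y(\Diamond\varphi)=R(y,x)<a$. Choose a crisp $\psi$, true at $y$ and implying ${\sim}\langle a\rangle\varphi$, with $x(\Diamond^<\psi)=S(x,y)$. Apply (P2) at $x$ with $p=\varphi$ and $q=\psi$.

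(F3) Choose a crisp $\chi$, true at $t$, with $x(\Diamond^<\chi)=S(x,t)$. Choose a crisp $\psi$, true at $z$ and implying $\langle a\rangle\chi$, with $y(\Diamond^<\psi)=S(y,z)=a$. Then $\varphi=(\Diamond^<\psi\leftrightarrow\bar a)^*$ is true at $y$. Apply (P3) at $x$ with $(p,q,r)=(\varphi,\psi,\chi)$. ∎

The relation $S$ need not be the strict part of $R$. We correct this by an unravelling in which each edge has a weight in each direction.

### 3.3 Weighted unravelling

A *link* of a preference frame $(Y,R)$ is a tuple $(x,y,b,c)$ with $c\le b\le R(x,y)$ and $c\le R(y,x)$. Its source is $x$ and its target is $y$.

**Lemma 4.** *For any set $\mathcal L$ of links there are a preference frame $(W,P)$ and a surjection $f:W\to Y$ such that:*

1. *$P(u,v)\le R(fu,fv)$ for all $u,v$.*
2. *If $(fu,y,b,c)\in\mathcal L$, then some $v$ has $fv=y$, $P(u,v)=b$ and $P(v,u)=c$.*
3. *If $P(v,u)<a\le P(u,v)$, then some $(x,y,b,c)\in\mathcal L$ satisfies $c<a\le b$, $R(fu,x)\ge a$ and $R(y,fv)\ge a$.*

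*Proof.* Let $W$ consist of the sequences $(y_0,\lambda_1,y_1,\dots,\lambda_r,y_r)$, $r\ge0$, where $\lambda_i\in\mathcal L$ has source $y_{i-1}$ and target $y_i$. Let $f$ return the last entry. Extension by one link makes $W$ a forest. On an edge arising from $(x,y,b,c)$, give the step from parent to child weight $b$, and the reverse step weight $c$.

Let $P(u,v)$ be the least weight of a step on the simple path from $u$ to $v$. It is 1 if $u=v$, and 0 if $u,v$ lie in different trees. In a tree, each step of the path from $u$ to $w$ occurs, in the same direction, on the path from $u$ to $v$ or on that from $v$ to $w$. Thus $P$ is $\wedge$-transitive.

Property 1 holds for single steps, hence in general by transitivity of $R$. Property 2 holds by construction. Under the hypothesis of property 3, all steps from $u$ to $v$ have weight at least $a$, and one of them has reverse weight below $a$. Since every link has $c\le b$, that step goes from parent to child. Its link is as required, by property 1. ∎

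**Lemma 5.** *If $Y$ is separated, there are a preference model and a surjection $f:W\to Y$ such that $\varphi(u)=(fu)(\varphi)$ for all $u$ and $\varphi$.*

*Proof.* By (F1), $(Y,R)$ is a preference frame. Apply Lemma 4 to the following links:

- the *weak links* $(x,y,R(x,y),R(x,y)\wedge R(y,x))$, for all $x,y$;
- the *strict links* $(x,y,b,b^-\wedge R(y,x))$, where $b=S(x,y)>0$.

We claim that, for all $u\in W$ and $y\in Y$,
$$\max_{fv=y}P(u,v)=R(fu,y),\qquad\max_{fv=y}P^<(u,v)=S(fu,y).\tag{2}$$
Properties 1 and 2 give the first equality and the inequality $\ge$ in the second.

It remains to show that $P^<(u,v)=a>0$ implies $S(fu,fv)\ge a$. We have $R(fu,fv)\ge a$. If $R(fv,fu)<a$, use (F2). Otherwise, take the link $(x,y,b,c)$ supplied by property 3. Transitivity along $y,fv,fu,x$ gives $R(y,x)\ge a$. A weak link would then have $c\ge a$. So the link is strict, and $b^-<a\le b$. Hence $S(x,y)=b=a$, and (F3) applies. This proves (2).

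Put $p(u)=(fu)(p)$ for each variable $p$. The conclusion follows by induction on formulas, using (2), surjectivity and Lemma 2. ∎

### 3.4 Proof of Theorem A and the positive half of Theorem B(1)

Suppose $\Gamma\nvdash\varphi$. Then $\Sigma_0=\Gamma\cup\{{\sim}\varphi\}$ is true at some point of $X$. By Lemma 5, it suffices to find such a point $x_0$ with $Y(x_0)$ separated.

If $B$ is simple, any such point works, with $\psi^*=\psi^n$. Thus the ordinary calculus $\mathsf{Pr}_B$ is strongly complete.

If $\Delta$ is in the language, add the schema $\delta(\Delta p,p)$ to $\mathsf{Pr}_B$, and treat formulas $\Delta\psi$ as atoms when defining $X$. The schema forces $x(\Delta\psi)=\Delta x(\psi)$. This gives both separation and the extra induction step in Lemma 5.

Now let $B$ be arbitrary and use $\mathsf{Pr}_B+\mathrm{Sep}$. Derivations are finite and invariant under permutations of variables. After renaming, we may therefore assume that infinitely many variables are absent from $\Sigma_0$. Enumerate all formulas as $\psi_0,\psi_1,\dots$, and put
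$$\Sigma_{i+1}=\Sigma_i\cup\{\mathsf A\delta(q_i,\psi_i)\},$$
where $q_i$ occurs in neither $\Sigma_i$ nor $\psi_i$.

Suppose $\Sigma_i$ is true at some point of $X$ but $\Sigma_{i+1}$ is not. By compactness, there is a finite conjunction $\sigma$ of members of $\Sigma_i$ such that $\mathsf A\delta(q_i,\psi_i)\Rightarrow{\sim}\sigma$ is true throughout $X$. This formula is a theorem. By (Sep), so is ${\sim}\sigma$, a contradiction.

Compactness now gives $x_0$ making every $\Sigma_i$ true. By Lemma 2, $Y(x_0)$ is separated, with $\psi_i^*=q_i$. ∎

## 4. Failure of finite axiomatizability

We build structures that refute a valid formula but look like preference frames to any small set of variables. This general strategy is classical; see, for example, [MSS].

A *test structure* is a finite nonempty set $T$ with arbitrary $B$-valued relations $R,S$, together with an algebra $\mathcal G\subseteq B^T$. The relations interpret $\Diamond$ and $\Diamond^<$, and $\mathsf E$ is interpreted as the maximum. The algebra must contain the constants and be closed under the connectives and diamonds. By (1), it is then closed under the boxes. For the weak fragment, omit $S$ and $\Diamond^<$.

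A subalgebra $\mathcal G'$ is *representable* if there are a preference frame $(W,P)$ and a surjection $f:W\to T$ such that
$$D(g\circ f)=(Dg)\circ f\qquad(g\in\mathcal G',\ D\in\{\Diamond,\Diamond^<\}).$$
In that case $g\mapsto g\circ f$ preserves all the operations.

**Lemma 6.** *Suppose that a test structure has these properties:*

- (a) *any $d$ elements of $\mathcal G$ lie in a representable subalgebra;*
- (b) *some formula $\Phi$ is true at no world of any preference model, but is true somewhere in $T$ under a valuation in $\mathcal G$.*

*Then no ordinary calculus with at most $d$ variables per schema proves all valid formulas.*

*Proof.* Consider an instance of a schema under a valuation in $\mathcal G$. The substituted formulas denote at most $d$ elements of $\mathcal G$. By (a), these elements and their compositions with $f$ give corresponding evaluations of the schema in $T$ and in a preference model. Since $f$ is onto, each axiom instance is true throughout $T$, and each rule instance preserves truth throughout $T$. So every theorem is true throughout $T$. By (b), the valid formula ${\sim}\Phi$ is not a theorem. ∎

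For an idempotent $m$, write $a\equiv_m b$ if $m\odot a=m\odot b$. This is the congruence of $B$ determined by the filter $[m,1]$.

For the rest of the section, fix $d$ and choose $N>n^d$. Indices $i,j,s,t$ range over $1,\dots,N$.

### 4.1 The full logic over a chain that is not simple

Fix an idempotent $m$ with $0<m<1$. Let $T=\{v_1,\dots,v_N,w_1,\dots,w_N\}$. Put $R=1$ on the diagonal and on the pairs $(v_i,w_j)$ with $i\ne j$. Put $R=m$ elsewhere. Define
$$S(v_i,\cdot)=R(v_i,\cdot),\qquad S(w_i,\cdot)=0,$$
$$\mathcal G=\{g\in B^T:g(v_1)\equiv_m\dots\equiv_m g(v_N)\}.$$
Writing $\mu(g)=m\odot\max g$, we have
$$\begin{gathered}\Diamond g(w_i)=g(w_i)\vee\mu(g),\qquad\Diamond^<g(w_i)=0,\\ \Diamond g(v_i)=\Diamond^<g(v_i)=g(v_i)\vee\max_{j\ne i}g(w_j)\vee\mu(g).\end{gathered}\tag{3}$$
Multiplying the last expression by $m$ gives $\mu(g)$, independently of $i$. Since $\equiv_m$ is a congruence, $\mathcal G$ is closed under all the operations.

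**Property (a).** Given $d$ elements of $\mathcal G$, the pigeonhole principle gives $s\ne t$ such that all of them belong to
$$\mathcal G'=\{g\in\mathcal G:g(w_s)=g(w_t)\}.$$
By (3), this is a subalgebra.

Let $W$ consist of the points $w_j$ and of new points $v_{i,l}$ for $l\in\mathbb N$. Put $f(w_j)=w_j$ and $f(v_{i,l})=v_i$. Partially order $W$ by
$$v_{i,l}\sqsubset v_{i,l'}\quad(l<l'),\qquad v_{i,l}\sqsubset w_j\quad(j\ne i).$$
The set $K=\{w_1,\dots,w_N\}\cup\{v_{s,l}:l\in\mathbb N\}$ is upward closed. Hence
$$P(u,u')=\begin{cases}1&\text{if }u\sqsubseteq u',\\m&\text{if }u\not\sqsubseteq u'\text{ and }u'\in K,\\0&\text{otherwise}\end{cases}$$
defines a preference frame.

Let $g\in\mathcal G'$. Since $g(v_i)\equiv_m g(v_s)$ for all $i$, we have $m\odot\max_K(g\circ f)=\mu(g)$. Comparing with (3) gives $\Diamond(g\circ f)=(\Diamond g)\circ f$.

For $u\ne w_i$ we have $P(w_i,u)\le m\le P(u,w_i)$. So $P^<(w_i,\cdot)=0$, and $\Diamond^<$ is preserved at $w_i$.

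Now let $\beta=\Diamond^<(g\circ f)(v_{i,l})$. As $P^<\le P$, we have $\beta\le\Diamond g(v_i)$. As $m<1$, every pair in $\sqsubset$ has $P^<=1$. Therefore
$$\beta\ge g(v_i)\vee\max_{j\ne i}g(w_j).$$
In particular $\beta\ge m\odot g(v_j)$ for all $j$. By (3), it only remains to show $\beta\ge m\odot g(w_i)$.

- If $i\ne s$, then $P(v_{i,l},w_i)=m$ and $P(w_i,v_{i,l})=0$, which gives the inequality.
- If $i=s$, then $\beta\ge g(w_t)=g(w_s)$.

So $\mathcal G'$ is representable.

**Property (b).** Write $p=p_1\vee\dots\vee p_N$ and put
$$\Phi=\mathrm{Cr}(p_1,\dots,p_N)\ \wedge\ \mathsf A\Bigl(p\vee\bigvee_i(\Diamond^<p_i\leftrightarrow\bar m)\Bigr)\ \wedge\ \langle m\rangle\neg p\ \wedge\ \neg\Diamond^<\bar1.$$
Suppose $\Phi$ is true at a world $u$ of a preference model. There is $v$ with $P(u,v)\ge m$ and $p(v)=0$. By the first two conjuncts, some $w$ has $P^<(v,w)=m$. Then $P(u,w)\ge m$. Also $P(w,u)<m$, since otherwise $P(w,v)\ge m$. Thus $P^<(u,w)\ge m$, contradicting the last conjunct.

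In $T$, interpret $p_i$ as the indicator function of $\{w_i\}$. This function belongs to $\mathcal G$. By (3), $\Diamond^<p_i(v_i)=m$, $\Diamond\neg p(w_1)=m$ and $\Diamond^<\bar1(w_1)=0$. So $\Phi$ is true at $w_1$.

Since $d$ was arbitrary, Lemma 6 completes the proof of Theorem B(1). ∎

### 4.2 The weak fragment over a chain that is not split

Choose an idempotent $m$ and an element $a$ with $m\odot a\ne m\wedge a$, and put $c=m\odot a$. If $a\ge m$, then $m\odot a=m$. Hence
$$c<a<m<1,\qquad m\odot c=c.$$

Let $T$ consist of $4N$ points $u_i,w_i,z_i,z_i'$. Define $R$ to be

- $1$ on the diagonal;
- $m$ on all pairs $(u_i,w_j)$, and on $(u_i,z_j')$ for $i\ne j$;
- $a$ on $(u_i,u_j)$ for $i\ne j$, on $(u_i,z_i')$, and on $(w_i,z_i)$;
- $c$ elsewhere.

Let $\mathcal G$ consist of the functions $g$ with
$$g(w_1)\equiv_m\dots\equiv_m g(w_N),\qquad g(z_j)\equiv_m g(z_j')\quad\text{for all }j.$$
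For $z\in\{z_j,z_j'\}$ we have
$$\Diamond g(z)=g(z)\vee(c\odot\max g).\tag{4}$$
Also $m\odot\Diamond g(w_i)=(m\odot g(w_i))\vee(c\odot\max g)$. These equalities show that $\mathcal G$ is closed under $\Diamond$, so we have a test structure.

**Property (a).** Any $d$ elements of $\mathcal G$ lie in
$$\mathcal G'=\{g\in\mathcal G:g(z_s)=g(z_t)\}$$
for some $s\ne t$. By (4), this is a subalgebra. Take $W=T$ and $f=\mathrm{id}$. Obtain $P$ from $R$ by making two changes for every $i$:
$$P(u_i,w_j)=c\quad(j\ne s),\qquad P(u_i,z_s)=a.$$

Every cut of $P$ is a preorder:

- At levels at most $c$, the cut is universal.
- At levels in $(c,a]$, each $u_i$ sees exactly all $u_j$, all $z_j'$, $w_s$ and $z_s$. Each $w_j$ sees exactly $w_j$ and $z_j$. The other points see only themselves.
- At levels above $a$, every off-diagonal pair ends at a point that sees only itself.

For $g\in\mathcal G'$, neither change affects $\Diamond g(u_i)$. The first loses nothing, because $m\odot g(w_j)=m\odot g(w_s)$. For the second, choose $j\in\{s,t\}\setminus\{i\}$. Then
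$$a\odot g(z_s)\le m\odot g(z_j)=m\odot g(z_j')=R(u_i,z_j')\odot g(z_j').$$
Thus $\mathcal G'$ is representable.

**Property (b).** Let $\Phi$ be the conjunction of $r_1$, $\mathrm{Cr}(r_1,\dots,r_{N+1})$, and the formulas
$$\mathsf A\bigl(r_j\Rightarrow\langle a\rangle r_{j+1}\wedge{\sim}\langle a\rangle(q_j^n)\bigr)\quad(1\le j\le N),\qquad\mathsf A\Bigl(r_{N+1}\Rightarrow\bigvee_j(\Diamond(q_j^n)\leftrightarrow\bar a)\Bigr).$$

Suppose $\Phi$ is true somewhere in a preference model. There are worlds $x_1,\dots,x_{N+1}$, satisfying $r_1,\dots,r_{N+1}$ respectively, with $P(x_j,x_{j+1})\ge a$. For some $j$ and some world $z$,
$$P(x_{N+1},z)\odot e=a,\qquad\text{where }e=q_j(z)^n.$$
Since $e$ is idempotent, $a\odot e=a$. Also $P(x_{N+1},z)\ge a$, so $P(x_j,z)\ge a$. Hence $\Diamond(q_j^n)(x_j)\ge a$, a contradiction.

In $T$, interpret $r_j$ as the indicator of $\{u_j\}$, and $r_{N+1}$ as the indicator of $\{w_1,\dots,w_N\}$. Let $q_j$ be 1 at $z_j$, $m$ at $z_j'$, and 0 elsewhere. These functions belong to $\mathcal G$, and $q_j^n=q_j$. We have
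$$\Diamond r_{j+1}(u_j)\ge a,\qquad\Diamond q_j(u_j)=c<a,\qquad\Diamond q_j(w_j)=a.$$
So $\Phi$ is true at $u_1$. Lemma 6 completes the proof of Theorem B(2). ∎

## 5. Continuous t-norms: proof of Theorem C

### 5.1 The minimum t-norm

This direction is a standard first-order translation. Given finite $\Gamma$ and $\varphi$, use one sort for worlds and one for a bounded chain with $0<1$. Introduce function symbols for $P$, $P^<$ and the subformulas. The frame conditions, the evaluation clauses (including the required suprema and infima), and the existence of a refuting world form one first-order sentence.

If the sentence is satisfiable, it has a countable model. Every countable bounded chain with $0<1$ embeds in $[0,1]$ preserving the endpoints and all existing suprema and infima [H, §5.3]. Such an embedding also preserves the Gödel operations and strict parts. Thus $\Gamma\Vdash\varphi$ iff the sentence is unsatisfiable, which is a recursively enumerable condition.

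### 5.2 All other continuous t-norms

We use the ordinal-sum and additive-generator theorems [KMP, Chapter 5]. Every non-idempotent element lies inside a *component* $[e,e']$ with idempotent endpoints. This component has a continuous decreasing bijection $h:[e,e']\to[0,L]$, where $0<L\le\infty$, satisfying
$$h(x\odot y)=\min\{L,h(x)+h(y)\}.\tag{5}$$
Elements not in a common component multiply by minimum. Extend $h$ by $L$ below $e$ and by 0 above $e'$. Then $h$ is continuous and nonincreasing, and (5) holds on all of $[0,1]$. If $\odot\ne\min$, a component exists.

We reduce from Post's correspondence problem. Encoding words by powers, and using products to synchronize witnesses, are ideas from [V1]. A closure argument will let us handle fuzzy accessibility and unattained suprema.

Let $(\alpha_i,\beta_i)$ be finitely many pairs of nonempty words over $\{1,2\}$. Let $\nu$ give the value of a word in base 3. Define linear maps on $\mathbb R^4$ by
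$$F_i(\xi)=\bigl(3^{|\alpha_i|}\xi_1+\nu(\alpha_i)\xi_3,\ \ 3^{|\beta_i|}\xi_2+\nu(\beta_i)\xi_3,\ \ \xi_3,\ \ \xi_4\bigr).$$
For $\gamma>0$ and any $\tau$, the instance is solvable iff some nonempty composition of these maps sends $(0,0,\gamma,\tau)$ to a vector whose first two coordinates agree.

For a nonzero linear form $\ell(\xi)=\sum_jc_j\xi_j$ with $c_j\in\mathbb N$, write $p^\ell=p_1^{c_1}\odot\dots\odot p_4^{c_4}$. Put $\sigma(\xi)=\sum_j\xi_j$ and $\ell_j(\xi)=\sigma(\xi)+\xi_j$. Let $M$ be the largest coefficient sum of the forms $\ell_j\circ F_i$. Define
$$\mathrm{Step}_i=(p^{\sigma\circ F_i}\to\Diamond^<p^\sigma)\wedge\bigwedge_{j=1}^4(\Diamond^<p^{\ell_j}\to p^{\ell_j\circ F_i}).$$
Let $\varphi=p_4^M\to(p_4^M\odot p_3)$, and let $\Gamma$ consist of the three formulas
$$\begin{gathered}\bigvee_i\bigl((p_1\leftrightarrow p_3^{\nu(\alpha_i)})\wedge(p_2\leftrightarrow p_3^{\nu(\beta_i)})\bigr),\\ \mathsf A\bigl(p_4\to(p_1\wedge p_2\wedge p_3)\bigr),\qquad\mathsf A\Bigl((p_1\leftrightarrow p_2)\vee\bigvee_i\mathrm{Step}_i\Bigr).\end{gathered}$$
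We show that the instance is solvable iff $\Gamma\nVdash\varphi$. Since the unsolvable instances are not recursively enumerable [P], this proves the theorem.

**From a solution to a countermodel.** Let $i_1,\dots,i_r$ be a solution, and put $H=\nu(\alpha_{i_1}\cdots\alpha_{i_r})$. Fix a component, and choose $\gamma>0$ with $(MH+1)\gamma<L$. Take $W=\{1,\dots,r\}$ with its usual crisp order. At world $s$, give $p_1,\dots,p_4$ the values in the component whose $h$-images form the vector
$$F_{i_s}\cdots F_{i_1}(0,0,\gamma,H\gamma).$$
These coordinates are nondecreasing in $s$ and at most $H\gamma$. Hence, for $s<r$,
$$\Diamond^<p^\ell(s)=p^\ell(s+1)=p^{\ell\circ F_{i_{s+1}}}(s).$$
So $\mathrm{Step}_{i_{s+1}}$ is true at $s$, and $p_1\leftrightarrow p_2$ is true at $r$. Thus $\Gamma$ is true at world 1. By (5), $\varphi$ is not true there.

**From a countermodel to a solution.** Suppose $\Gamma$ is true at $u_0$ and $\varphi$ is not. Put $t=p_4(u_0)$ and $z=p_3(u_0)$. Then $t\le z$, so
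$$t^{M+1}\le t^M\odot z<t^M.$$
Thus $t$ lies inside a component $[e,e']$, and $t^M>e$ and $z<e'$. For the function $h$ of this component, $Mh(t)<L$ and $h(z)>0$.

Write $\xi(u)=(h(p_j(u)))_{j\le4}$. Let $Z$ be the closure in $\mathbb R^4$ of the set of those vectors $\xi(u)$ whose coordinates are finite. By the second premise, $0\le\xi_j\le\xi_4$ on $Z$.

*Claim. If $\xi\in Z$, $M\xi_4<L$ and $\xi_1\ne\xi_2$, then $F_i\xi\in Z$ for some $i$.*

The hypotheses define a relatively open subset of $Z$, and the conclusion defines a closed set. So we may assume $\xi=\xi(u)$. By the third premise, some $\mathrm{Step}_i$ is true at $u$. Put $\zeta=F_i\xi$. Then $\sigma(\zeta)\le\ell_j(\zeta)\le M\xi_4<L$ for each $j$.

Take $\varepsilon>0$ with $\sigma(\zeta)+\varepsilon<L$. By the first conjunct of $\mathrm{Step}_i$, continuity of $h$, and (5), there is a world $v$ with
$$\rho+\sigma(\eta)\le\sigma(\zeta)+\varepsilon,\qquad\text{where }\rho=h(P^<(u,v)),\quad\eta=\xi(v).$$
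The other conjuncts give
$$\rho+\sigma(\eta)+\eta_j\ge\sigma(\zeta)+\zeta_j\qquad(1\le j\le4).$$
Hence $\eta_j\ge\zeta_j-\varepsilon$ for all $j$, while $\sigma(\eta)\le\sigma(\zeta)+\varepsilon$. It follows that $|\eta_j-\zeta_j|\le4\varepsilon$. Letting $\varepsilon\to0$ gives $\zeta\in Z$ and proves the claim.

By the first premise, $\xi(u_0)=F_i(0,0,h(z),h(t))$ for some $i$. Starting from this vector, apply the claim as long as the first two coordinates differ. Each application preserves the last two coordinates and increases the first by at least $h(z)>0$. The first coordinate is bounded by the finite number $h(t)$. So the process stops, and its sequence of indices is a solution. ∎

## 6. A correction to the cut calculus

This section is not used in the proofs of Theorems A–C.

In [VEG], the modality $\Box_a^<$ is the box of the crisp relation
$$u\prec_av\iff P(u,v)\ge a>P(v,u).$$
Through Definition 4.3, their Definition 5.2 includes the axioms $\Box_a^<p\to\Box_b^<p$ for $0<a<b$. These axioms are invalid. Take two worlds with $P(u,v)=b$ and $P(v,u)=a$. At $u$, the formula $\Box_a^<\bar0$ has value 1, while $\Box_b^<\bar0$ has value 0. So their Theorem 5.7, as stated in the arXiv version, fails when $n\ge3$.

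Deleting these axioms repairs the theorem. The remaining axioms are sound. Without using the deleted ones, the canonical construction of [VEG, §5.3, through Lemma 5.5] gives a preference frame $(Y,R)$, with cuts $R_a$, and crisp relations $S_a$ interpreting $\Box_a^<$. They satisfy the truth lemma and
$$R_a\setminus R_a^{-1}\subseteq S_a\subseteq R_a,\qquad R_a\circ S_a\circ R_a\subseteq S_a.$$

Apply Lemma 4 to all weak links and to the links $(x,y,b,b^-\wedge R(y,x))$ with $xS_by$. By property 2, each $R_b$-successor or $S_b$-successor of $fu$ lifts to a corresponding successor of $u$. By property 1, $f$ preserves the cuts.

Finally, suppose $u\prec_av$, and take the link $(x,y,b,c)$ from property 3. Either $R(y,x)<a$, or the link is of the second kind with $b=a$. In both cases $xS_ay$, so $fu\,S_a\,fv$. Thus $f$ is a surjective bounded morphism for all the cut modalities. It therefore preserves the values of formulas, and completeness follows.
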